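\documentclass[a4paper,12pt,reqno]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\mathbb T}
\newcommand{\RB}{\mathcal R}
\newcommand{\Hn}{\mathcal H^{n-1}}
\newcommand{\e}{\varepsilon}
\DeclareMathOperator{\Per}{Per}
\DeclareMathOperator{\ran}{ran}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title{Riesz bases of exponentials and the boundary of the spectrum}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that a bounded set of finite perimeter in $\R^n$ has a Riesz basis of exponentials only if its boundary splits into pieces that are matched in pairs by translations, with opposite normals. No other obstruction survives changes of small perimeter: the area of the part of the boundary that cannot be matched equals the distance, in total variation, to the class of sets that have such a basis. A planar domain with piecewise analytic boundary can be matched if and only if it acquires a basis when finitely many rectangles are adjoined to it.
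\end{abstract}

\maketitle

\section{Introduction}

Let $E^p_K$ be the space of functions in $L^p(\R^n)$ with spectrum in a bounded set $K$. If $K$ is an interval of length one and $1<p<\infty$, Shannon's theorem says that restriction to $\Z$ maps $E^p_K$ isomorphically onto $\ell^p$. A sequence with this property is called complete interpolating. Matei, Meyer and Ortega-Cerd\`a \cite{MMO} showed that $E^p_K$ can have such a sequence only if $\chi_K$ is a Fourier multiplier of $L^p$. By Fefferman's theorem this rules out smooth spectra when $n\ge2$ and $p\ne2$. It gives no information when $p=2$. In that case one is asking whether $L^2(K)$ has a Riesz basis of exponentials, and we write $K\in\RB$ if it does.

The class $\RB$ contains the bounded lattice multi-tiles \cite{GL,Ko}, the finite unions of boxes with sides parallel to the axes \cite{KN1,KN2}, and the zonotopes \cite{DL}. The first set outside $\RB$ was found by Kozma, Nitzan and Olevskii \cite{KNO}. Recently Wan \cite{Wan} and Ortega-Cerd\`a \cite{OC} excluded balls and triangles, using criteria that apply when part of the boundary has little overlap with the translates of the boundary. Chen and Zheng \cite{CZ} then proved that a convex body in $\RB$ is a centrally symmetric polytope with centrally symmetric facets.

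We ask what the boundary has to satisfy for an arbitrary set of finite perimeter, with no convexity or smoothness. We attach to $K$ a number $\delta(K)$, the area of the part of its boundary that is left over after cancelling as much as possible by translations. We prove that $\delta(K)=0$ when $K\in\RB$. Conversely, we prove that $\delta(K)$ is exactly the amount of boundary that has to be changed to bring $K$ into $\RB$. Perimeter is the natural scale here, since unions of boxes already make $\RB$ dense in measure.

This determines the closure of $\RB$ among sets of finite perimeter. It does not determine $\RB$ itself, and we do not treat $p\neq2$.

\section{Matched boundaries}

Throughout, $n\ge2$. Subsets of $\R^n$ that play the role of a spectrum are bounded and measurable, and are identified if they differ by a null set. We put $\hat f(\xi)=\int e^{-2\pi i x\cdot\xi}f(x)\,dx$. Thus a set $K$ of positive measure belongs to $\RB$ when, for some separated set $\Lambda\subset\R^n$, the map $f\mapsto(\hat f(\lambda))_{\lambda\in\Lambda}$ is an isomorphism of $L^2(K)$ onto $\ell^2(\Lambda)$.

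The next lemma is classical. Its first estimate is the Plancherel--P\'olya inequality. The second follows from the first by expanding $e^{-2\pi i(\lambda'-\lambda)\cdot x}$ in a power series.

\begin{lemma}\label{PP}
Let $\Lambda$ be separated and let $B$ be a ball. There is a constant $C$ such that, if $f\in L^2(B)$ and $|\lambda'-\lambda|\le\eta\le1$ for all $\lambda\in\Lambda$, then
\[
\|(\hat f(\lambda))\|_{\ell^2}\le C\|f\|_2,\qquad
\|(\hat f(\lambda')-\hat f(\lambda))\|_{\ell^2}\le C\eta\|f\|_2 .
\]
\end{lemma}

We write $\|\mu\|$ for the total variation of a real or vector measure, and $\tau_s\mu$ for its translate by $s$. A set $K$ has finite perimeter when $D\chi_K$ is a finite measure, and then $\Per(K)=\|D\chi_K\|$. We use the following facts from \cite[Chapter 3]{AFP}.
\begin{itemize}
\item $D\chi_K=-\nu\,\Hn|_{\partial^*K}$, where $\partial^*K$ is the reduced boundary and $\nu$ is the outer unit normal. At each point of $\partial^*K$ the blow-ups of $K$ converge in $L^1_{\rm loc}$ to a half-space.
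\item The normals of two sets of finite perimeter agree up to sign at $\Hn$-almost every common point of their reduced boundaries.
\item The coarea formula $\|Du\|=\int\Per\{u>t\}\,dt$ holds.
\item Almost every line parallel to $e_1$ meets $K$, up to a null set, in finitely many intervals. The number of intervals is an integrable function of the line, and $\partial_1\chi_K$ is the integral over the lines of the derivatives of the sections.
\end{itemize}

\begin{definition}
Two Borel sets $A,A'\subset\partial^*K$ are \emph{opposite} if, for some $s\in\R^n$, we have $A'=A+s$ and $\nu(x+s)=-\nu(x)$ on $A$. A \emph{matching} is a countable family of disjoint sets $A_1,A_1',A_2,A_2',\dots$ in which $A_j$ and $A_j'$ are opposite. The \emph{defect} of $K$ is
\[
\delta(K)=\inf\Hn\Bigl(\partial^*K\setminus\bigcup_j(A_j\cup A_j')\Bigr),
\]
the infimum being taken over all matchings.
\end{definition}

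A matching is \emph{maximal} if no pair of positive measure can be added to it. Maximal matchings exist: keep adding a pair whose measure is at least half the supremum of those available.

For a finite measure $\mu$ let
\[
\|\mu\|_*=\inf_\rho\|\rho*\mu\|,
\]
where $\rho$ runs over the finitely supported probability measures on $\R^n$. Using $\rho_1*\rho_2$ one sees that this is a seminorm, and clearly $\|\mu\|_*\le\|\mu\|$. Averaging over a long arithmetic progression of step $s$ gives
\begin{equation}\label{cob}
\|\mu-\tau_s\mu\|_*=0 .
\end{equation}

\begin{lemma}\label{defect}
We have $\delta(K)=\|D\chi_K\|_*$. Every maximal matching leaves exactly the area $\delta(K)$ unmatched.
\end{lemma}

\begin{proof}
Take a matching with unmatched set $Z$, and let $\mu_0$ and $\mu_j$ be the restrictions of $D\chi_K$ to $Z$ and to $A_j$. Then $D\chi_K=\mu_0+\sum_j(\mu_j-\tau_{s_j}\mu_j)$, and the series converges in norm. By \eqref{cob},
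\[
\|D\chi_K\|_*=\|\mu_0\|_*\le\Hn(Z).
\]
Now suppose that the matching is maximal, and let $s\ne0$. For almost every $x\in Z\cap(Z-s)$ we have $\nu(x+s)=\pm\nu(x)$. If the minus sign held on a set of positive measure, a piece of that set of diameter less than $|s|$ would give a new pair. So the sign is plus almost everywhere. Hence there is no cancellation in $\rho*\mu_0$, for any $\rho$, and $\|\mu_0\|_*=\Hn(Z)$.
\end{proof}

\section{Our results}

\begin{theorem}\label{nec}
If $K\in\RB$ has finite perimeter, then $\delta(K)=0$. In other words, some matching covers almost all of $\partial^*K$.
\end{theorem}

This has the flavour of Fuglede's conjecture. If $K$ tiles with multiplicity, then a sum of translates of $\chi_K$ is constant. By Lemma~\ref{defect}, the conclusion of Theorem~\ref{nec} says that some finite averages of translates of $\chi_K$ have arbitrarily small variation.

We measure the distance between two sets by
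\[
d(K,K')=\|D\chi_K-D\chi_{K'}\|=\Per(K\setminus K')+\Per(K'\setminus K).
\]

\begin{theorem}\label{main}
For every bounded set $K\subset\R^n$ of finite perimeter,
\[
\inf_{K'\in\RB}d(K,K')=\delta(K).
\]
If $K$ is a Lipschitz domain, the infimum is unchanged when it is restricted to the sets $K'=K\cup F$ with $F$ at positive distance from $K$.
\end{theorem}

\begin{corollary}
A bounded set of finite perimeter is a limit, for the distance $d$, of sets with a Riesz basis of exponentials if and only if almost all of its reduced boundary can be matched.
\end{corollary}

The infimum is not always attained; see Section~\ref{ex}. In the plane we also have a statement with no limit in it. We call $K\subset\R^2$ a \emph{piecewise analytic domain} if it is a nonempty bounded open set whose boundary consists of finitely many simple compact arcs with the following properties. The arcs are regular and real analytic up to their endpoints, they meet only at endpoints, and each has $K$ on exactly one side.

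\begin{theorem}\label{plane}
For a piecewise analytic domain $K\subset\R^2$ the following are equivalent.
\begin{itemize}
\item[(a)] $K\cup F\in\RB$ for some finite union $F$ of rectangles, with sides parallel to the axes, that is disjoint from $K$.
\item[(b)] $\delta(K)=0$.
\item[(c)] The boundary of $K$ can be cut into finitely many arcs that form opposite pairs.
\end{itemize}
\end{theorem}

We do not know whether the rectangles in (a) can be dispensed with.

\section{From a Riesz basis to a matching}

In this section we prove Theorem~\ref{nec}. Comparing a set with a small translate of itself is the idea of \cite{KNO} and \cite{Wan}. The stationary Hilbert space below is that of \cite{OC}, in the discrete form given in \cite{CZ}, where traces are used to compare the opposite facets of a polytope. What we add is a transport plan between the points where lines enter $K$ and the points where they leave it. It is built without any knowledge of the shape of the boundary.

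Let $p,q$ be orthogonal projections. Recall that $q$ maps $\ran p$ isomorphically onto $\ran q$ if and only if $\|p-q\|<1$; see \cite[Section 2]{OC}. If $\|p-q\|\le\gamma$, then $\|qu\|^2\ge(1-\gamma^2)\|u\|^2$ on $\ran p$. The following lemma is \cite[Lemma 2.3]{CZ}, with a uniformity that we shall need.

\begin{lemma}\label{iso}
Let $\gamma<1$. Let $p,p',q$ be orthogonal projections with $pp'=p'p$, $\|p-q\|\le\gamma$ and $\|p'-q\|\le\gamma$. There is an operator $W=w(p,p',q)$ with
\[
W^*W=p(1-p'),\qquad WW^*=p'(1-p).
\]
It is the limit in norm, uniformly over all such triples, of a fixed sequence of noncommutative polynomials in $p,p',q$.
\end{lemma}

\begin{proof}
Put $c=p(1-p')$, $c'=p'(1-p)$ and $G=c'(p'qp'+1-p')^{-1}p'qc$. For $u\in\ran c$, the vector $u'=(p'qp'+1-p')^{-1}p'qu$ is the only vector of $\ran p'$ with $qu'=qu$. Write $u'=Gu+z$ with $z\in\ran pp'$. Then
\[
\|Gu\|^2\ge\|qGu\|^2=\|q(u-z)\|^2\ge(1-\gamma^2)\|u\|^2 .
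\]
If $y\in\ran c'$, we can write $qy=q(u-z)$ with $u\in\ran c$ and $z\in\ran pp'$. Then $u'=y+z$ and $Gu=y$. So $G$ maps $\ran c$ isomorphically onto $\ran c'$, and we take $W=G(G^*G+1-c)^{-1/2}$. The two positive operators that we have inverted have their spectra in $[1-\gamma^2,(1-\gamma^2)^{-2}]$. The last assertion follows from Weierstrass' theorem.
\end{proof}

In particular $w$ is continuous under strong convergence of $p$ and $p'$, and it can be computed fibre by fibre in a direct integral.

\begin{proof}[Proof of Theorem~\ref{nec}]
By Lemma~\ref{defect}, it is enough to show that $\|\partial_j\chi_K\|_*=0$ for each $j$. We take $j=1$.

\smallskip
\emph{Step 1: the stationary space.} By Lemma~\ref{PP} we may move the frequencies to a fine lattice. After a dilation we may therefore assume that $\Lambda\subset\Z^n$ and $K\subset(-\frac18,\frac18)^n$, and we regard $K$ as a subset of $\T^n=\R^n/\Z^n$. Identify $\ell^2(\Z^n)$ with $L^2(\T^n)$ by $c\mapsto\sum c_ke^{2\pi ik\cdot x}$. For a bounded Borel function $\phi$ on $\T^n$, let $M_\phi$ be multiplication by $\phi$. For $\omega\subset\Z^n$, let $Q_\omega$ be the projection onto $\ell^2(\omega)$. The Riesz basis property says that $\gamma=\|M_{\chi_K}-Q_\Lambda\|<1$.

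Let $X$ be the closure of the translates of $\Lambda$ in $\{0,1\}^{\Z^n}$, and let $\mathbb P$ be a translation invariant probability measure on $X$. Conjugating by shifts and modulations and taking strong limits, we get
\begin{equation}\label{close}
\|M_{\chi_{K+y}}-Q_\omega\|\le\gamma,\qquad y\in\T^n,\ \omega\in X .
\end{equation}
On $L^2(X;\ell^2(\Z^n))$ let $\mathbf Q$ act as $Q_\omega$ on the fibre over $\omega$. Let $\mathfrak A$ be the $C^*$-algebra generated by $\mathbf Q$ and the $M_\phi$. Let $\mathbf 1$ be the constant function equal to the unit vector at $0\in\Z^n$, and put $\tr A=\langle A\mathbf 1,\mathbf 1\rangle$. Each $A\in\mathfrak A$ is a field of matrices with $A_\omega(k+l,k'+l)=A_{\omega-l}(k,k')$. Since $\mathbb P$ is invariant,
\begin{equation}\label{trace}
\tr A^*A=\sum_k\int|A_\omega(k,0)|^2d\mathbb P=\sum_k\int|A_\omega(0,-k)|^2d\mathbb P=\tr AA^* .
\end{equation}

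On the separable space $H=L^2(X)$ put $U_kf(\omega)=f(\omega-k)$, and let $Q$ be multiplication by the indicator of $\{\omega:0\in\omega\}$. Let $\Pi$ be the spectral measure on $\T^n$ with $U_{-k}=\int e^{2\pi ik\cdot s}d\Pi(s)$. For $u\in H$ write $\mu_u=\langle\Pi(\cdot)u,u\rangle$. Note that $\Pi(\{0\})1=1$. The map
\[
(f_k)_{k\in\Z^n}\longmapsto\sum_ke^{2\pi ik\cdot x}U_{-k}f_k
\]
is unitary from $L^2(X;\ell^2(\Z^n))=\ell^2(\Z^n;H)$ onto $L^2(\T^n;H)$. It turns $\mathbf 1$ into the constant $1$, and $\mathbf Q$ into the constant operator $Q$. It turns $M_\phi$ into multiplication by $\int\phi(x+s)\,d\Pi(s)$. The last statement is immediate for characters, and extends to all $\phi$ by linearity and bounded pointwise limits. Hence \eqref{close} gives
\begin{equation}\label{fibre}
\|\Pi(K-x)-Q\|\le\gamma\quad\text{for almost every }x .
\end{equation}

\smallskip
\emph{Step 2: sections.} From now on a line is a line parallel to $e_1$. Choose a Borel representative of $K$ that meets \emph{every} line in a finite union of intervals $[a,b)$ with disjoint closures. Let $K^-$ be obtained by replacing each $[a,b)$ with $(a,b]$. The sets of left and right endpoints are $Z_+=K\setminus K^-$ and $Z_-=K^-\setminus K$. Let $\sigma_\pm$ be the integral over all lines of the counting measure on $Z_\pm$. These are finite measures, and $\partial_1\chi_K=\sigma_+-\sigma_-$.

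For every $x$ and $s$, as $r\downarrow0$,
\[
\chi_K(x+re_1+s)\to\chi_K(x+s),\qquad \chi_K(x-re_1+s)\to\chi_{K^-}(x+s).
\]
By dominated convergence in the spectral integral,
\begin{equation}\label{strong}
\Pi(K-x-re_1)\to\Pi(K-x),\qquad \Pi(K-x+re_1)\to\Pi(K^--x)
\end{equation}
strongly. Call a line good if \eqref{fibre} holds almost everywhere on it. Almost every line is good. By \eqref{strong}, at \emph{every} point $x$ of a good line both $\Pi(K-x)$ and $\Pi(K^--x)$ are within $\gamma$ of $Q$. So for $a\in Z_+$ on a good line we can define
\[
u_a=w\bigl(\Pi(K-a),\Pi(K^--a),Q\bigr)1 .
\]
This vector depends measurably on $a$. Since $1\in\ran\Pi(Z_+-a)$, it is a unit vector in $\ran\Pi(Z_--a)$.

\smallskip
\emph{Step 3: transport.} We claim that for every continuous $\psi\ge0$ on $\T^n$,
\begin{equation}\label{plan}
\int\psi\,d\sigma_-=\int\!\!\int\psi(a+s)\,d\mu_{u_a}(s)\,d\sigma_+(a).
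\end{equation}
For small $t>0$ let $C_t=K\setminus(K+te_1)$ and $C_t'=(K+te_1)\setminus K$. By \eqref{close} we can form $W_t=w(M_{\chi_K},M_{\chi_{K+te_1}},\mathbf Q)\in\mathfrak A$. On $L^2(\T^n;H)$ it acts as multiplication by
\[
W_t(x)=w\bigl(\Pi(K-x),\Pi(K-x+te_1),Q\bigr).
\]
The vector $W_t(x)1$ has norm one if $x\in C_t$, and vanishes otherwise. Apply \eqref{trace} to $A=M_{\sqrt\psi}W_t$. Since $W_tW_t^*=M_{\chi_{C_t'}}$, we obtain
\begin{equation}\label{crescent}
\frac1t\int_{C_t'}\psi(x)\,dx=\frac1t\int_{C_t}\int\psi(x+s)\,d\mu_{W_t(x)1}(s)\,dx .
\end{equation}
Fix a good line. For small $t$ it meets $C_t$ in the segments $[a,a+te_1)$ with $a\in Z_+$, and $C_t'$ in the segments $[b,b+te_1)$ with $b\in Z_-$. By \eqref{strong} and the continuity of $w$, we have $W_t(x)1\to u_a$ as $t\to0$, uniformly for $x\in[a,a+te_1)$. So the contributions of this line to the two sides of \eqref{crescent} converge to its contributions to the two sides of \eqref{plan}. They are bounded by $\|\psi\|_\infty$ times the number of intervals on the line. Dominated convergence gives \eqref{plan}.

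\smallskip
\emph{Step 4: cancellation.} Since $H$ is separable, there is a probability measure $\mu$ with respect to which every $\mu_u$ is absolutely continuous. Write $d\mu_{u_a}(s)=k(a,s)\,d\mu(s)$ with $k\ge0$ Borel. We may assume that $k(a,s)=0$ unless $a\in Z_+$ and $a+s\in Z_-$. We represent $s$ in $[-\frac12,\frac12)^n$. As $K$ is small, the relation $a+s\in Z_-$ then holds in $\R^n$.

Put $\pi_s=k(\cdot,s)\sigma_+$. The integral over lines of the counting measure is translation invariant, and $\tau_s\pi_s$ is carried by $Z_-$. Therefore $\tau_s\pi_s=k(\cdot-s,s)\sigma_-$. Thus $s\mapsto\pi_s$ and $s\mapsto\tau_s\pi_s$ are both Bochner integrable with values in the separable space $L^1(\sigma_++\sigma_-)$. The integral of the first is $\sigma_+$, because $\|u_a\|=1$. The integral of the second is $\sigma_-$, by \eqref{plan}. Hence
\[
\partial_1\chi_K=\int(\pi_s-\tau_s\pi_s)\,d\mu(s),
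\]
as an integral in the total variation norm. The measures with $\|\cdot\|_*=0$ form a closed subspace, which contains the integrand by \eqref{cob}. So $\|\partial_1\chi_K\|_*=0$.
\end{proof}

If $K'\in\RB$ and $d(K,K')<\infty$, then $\|D\chi_{K'}\|_*=0$, and so
\[
\delta(K)=\|D\chi_K-D\chi_{K'}\|_*\le d(K,K').
\]
This is one half of Theorem~\ref{main}.

\section{From a matching to a Riesz basis}

Any set can be completed to a lattice multi-tile by adding the level sets of a periodic function. This only cancels pieces of boundary that differ by a lattice vector. The next proposition lets us superimpose, before taking level sets, parts of the torus that differ by \emph{arbitrary} translations. The price is that the added pieces must lie far away.

The linear algebra on fibres in the proof comes from \cite{Ko}, and level sets of a periodization were used in \cite{KN1}. Lacunary translates appear in a related way in \cite{CHM}.

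\begin{proposition}\label{fill}
Let $L$ be a lattice and let $K$ be a bounded set. Let $M\geq1$ be an integer such that $m(x)=\sum_{l\in L}\chi_K(x+l)\le M$ almost everywhere. Suppose we are given finitely many bounded sets $B_i$, and finite sets $\Phi_i\subset\R^n$ whose cardinalities divide $M$. Assume that the sets $B_i+g+l$, with $g\in\Phi_i$ and $l\in L$, partition $\R^n$ up to a null set. Put
\[
v_i(x)=\sum_{g\in\Phi_i}\bigl(M-m(x+g)\bigr),\qquad
F_{i,k}=\{x\in B_i:v_i(x)\ge k\},
\]
for $1\le k\le M\,\#\Phi_i$, and list the sets $F_{i,k}$ as $F_1,\dots,F_R$. Then for all large $T$
\[
K\cup\bigcup_{\alpha=1}^R(F_\alpha+T^\alpha e_1)\in\RB .
\]
\end{proposition}

\begin{proof}
We first solve a model problem in which each added piece carries a phase of our choice. Then we realize those phases by translations.

\smallskip
\emph{Step 1: the model.} Let $L_0$ be the finite set of those $l\in L$ for which some $B_i+g+l$ meets $K$. Consider the matrix
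\begin{equation}\label{vdm}
\bigl(e^{-2\pi ia_j\cdot l}\bigr)_{1\le j\le M,\ l\in L_0}.
\end{equation}
Distinct characters are linearly independent, so each of its minors is a nonzero analytic function of $(a_1,\dots,a_M)$. Choose the $a_j\in\R^n$ so that no minor vanishes and so that they are distinct modulo the dual lattice $L^*$. Let $\Lambda=\bigcup_j(a_j+L^*)$.

Write $\Phi_i=\{g_{i,p}\}$, with the index $p$ taken modulo $\#\Phi_i$. For $\alpha=(i,k)$ and $\lambda\in a_j+L^*$ put
\[
b_\alpha(\lambda)=\beta_{\alpha,j}\,e^{-2\pi i\lambda\cdot g_{i,j+k}},\qquad|\beta_{\alpha,j}|=1 .
\]
We claim that for a suitable choice of the $\beta_{\alpha,j}$ the map
\[
S(f,f_1,\dots,f_R)=\Bigl(\hat f(\lambda)+\sum_\alpha b_\alpha(\lambda)\hat f_\alpha(\lambda)\Bigr)_{\lambda\in\Lambda}
\]
is an isomorphism of $L^2(K)\oplus\bigoplus_\alpha L^2(F_\alpha)$ onto $\ell^2(\Lambda)$.

On $a_j+L^*$ this sequence consists of the samples of $\hat h_j$, where
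\[
h_j=f+\sum_{i,k}\beta_{(i,k),j}\,f_{i,k}(\cdot-g_{i,j+k}).
\]
The set $\Omega=\bigcup_{i,p}(B_i+g_{i,p})$ is a fundamental domain for $L$. Up to a constant, the samples are the Fourier coefficients on $\Omega$ of $e^{-2\pi ia_j\cdot y}G_j(y)$, where $G_j(y)=\sum_le^{-2\pi ia_j\cdot l}h_j(y+l)$. So we must show that $(f,f_1,\dots,f_R)\mapsto(G_1,\dots,G_M)$ is an isomorphism onto $L^2(\Omega)^M$. For $x\in B_i$,
\begin{equation}\label{system}
G_j(x+g_{i,p})=\sum_le^{-2\pi ia_j\cdot l}f(x+g_{i,p}+l)+\sum_{k:\ j+k\equiv p}\beta_{(i,k),j}f_{i,k}(x).
\end{equation}
For fixed $x$ this is a linear system with $M\,\#\Phi_i$ rows $(p,j)$. It has one column for each pair $(p,l)$ with $x+g_{i,p}+l\in K$, and one for each $k\le v_i(x)$. By the definition of $v_i$ it is square.

Its determinant is a polynomial in the $\beta$'s, and we check that this polynomial is not zero. Split $\{1,\dots,v_i(x)\}$ into blocks $I_1,\dots,I_{\#\Phi_i}$ of consecutive integers, where $I_p$ has length $M-m(x+g_{i,p})\le M$. For $k\in I_p$ choose $j(k)\in\{1,\dots,M\}$ with $j(k)\equiv p-k$ modulo $M$. Within a block the $j(k)$ are distinct. As $\#\Phi_i$ divides $M$, the variable $\beta_{(i,k),j(k)}$ sits in row $(p,j(k))$ and column $k$, and it occurs nowhere else. Hence the coefficient of $\prod_k\beta_{(i,k),j(k)}$ is, up to sign, the determinant left when these rows and columns are deleted. That determinant is a product over $p$ of minors of \eqref{vdm}, so it is not zero.

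Only finitely many matrices occur as $i$ and $x$ vary. The product of their determinants is a nonzero polynomial, so it is nonzero at some point with all $|\beta_{\alpha,j}|=1$. For this choice the systems \eqref{system} are uniformly invertible, which proves the claim.

\smallskip
\emph{Step 2: the phases.} Let $T\ge2$ and $\lambda\in\Lambda$. Let $t_0$ be the first coordinate of $\lambda$, and choose successively
\[
t_\alpha\in[t_{\alpha-1},t_{\alpha-1}+T^{-\alpha})\quad\text{with}\quad e^{-2\pi iT^\alpha t_\alpha}=b_\alpha(\lambda).
\]
Then $|t_R-t_\alpha|\le2T^{-\alpha-1}$. Let $\lambda'$ be $\lambda$ with its first coordinate replaced by $t_R$. We have
\[
|\lambda'-\lambda|\le2/T,\qquad|e^{-2\pi iT^\alpha e_1\cdot\lambda'}-b_\alpha(\lambda)|\le4\pi/T .
\]
For large $T$ the sets $K$ and $F_\alpha+T^\alpha e_1$ are disjoint. An $L^2$ function on their union is then a sum $u=f+\sum f_\alpha(\cdot-T^\alpha e_1)$, and
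\[
\hat u(\lambda')=\hat f(\lambda')+\sum_\alpha e^{-2\pi iT^\alpha e_1\cdot\lambda'}\hat f_\alpha(\lambda').
\]
The functions $f$ and $f_\alpha$ are supported in a ball that does not depend on $T$. By Lemma~\ref{PP}, the map $u\mapsto(\hat u(\lambda'))$ differs from $S$ by $O(1/T)$ in norm. So it is an isomorphism for large $T$.
\end{proof}

To make the added pieces cheap we need a fine lattice for which $\max m$ is very close to the mean of $m$. This may require trimming $K$ slightly. The next lemma does so by a familiar one-sided approximation; compare \cite{CT}. Fix a smooth radial function $\varphi\ge0$, supported in the unit ball and with integral one, and put $\varphi_r=r^{-n}\varphi(\cdot/r)$.

\begin{lemma}\label{trim}
Let $K$ have finite perimeter. For small $r>0$ there are bounded sets $K_r\subset K$ and $A_r\supset K_r+B(0,r)$ with
\[
|K\setminus K_r|+|A_r\triangle K|=O(r),\qquad\Per(K\setminus K_r)\to0\quad(r\to0).
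\]
If $K$ is a Lipschitz domain one can take $K_r=K$.
\end{lemma}

\begin{proof}
For a Lipschitz domain take $A_r=K+B(0,r)$. In general let $\varrho=8\|\nabla\varphi\|_1r$ and $u=\chi_K*\varphi_\varrho$. Then $|\nabla u|\le1/(8r)$ and $\|u-\chi_K\|_1\le\varrho\Per(K)$. Let $\theta:\R\to[0,1]$ be smooth, equal to $1$ on $(-\infty,\frac14]$ and to $0$ on $[\frac13,\infty)$. Put $v=\chi_K\,\theta(u)$ and $\sigma=|D\chi_K|$. Since $|\nabla u|\le\varphi_\varrho*\sigma$,
\[
\|Dv\|\le\int\Bigl(\theta(u(y))+\|\theta'\|_\infty\int_{K\cap\{u\le1/3\}}\varphi_\varrho(x-y)\,dx\Bigr)d\sigma(y).
\]
At a point $y\in\partial^*K$ the sets $(K-y)/\varrho$ converge to a half-space $P$. So $u(y+\varrho z)\to\chi_P*\varphi(z)$ uniformly for $|z|\le1$, and the limit is at least $\frac12$ on $\overline P$. The expression in brackets therefore tends to $0$. It is bounded, so $\|Dv\|\to0$.

By the coarea formula there is $t\in(0,1)$ with $\Per\{v>t\}\le\|Dv\|$. Put $K_r=K\setminus\{v>t\}$ and $A_r=\{u>\frac18\}$. We have $u>\frac14$ on $K_r$, so $A_r\supset K_r+B(0,r)$. Finally $|u-\chi_K|\ge\frac18$ both on $K\setminus K_r$ and on $A_r\triangle K$, which gives the bound on the measures.
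\end{proof}

\begin{lemma}\label{lattice}
Let $K$ have finite perimeter. There is a constant $C_K$ with the following property. Let $s_1,\dots,s_k\in\R^n$ be linearly independent over $\mathbb Q$, let $c_1,\dots,c_k\in\R$, and let $0<\eta<\frac12$ and $\kappa>0$. For every large $N$, with $r=\kappa/N$, there are a rotation $O$ and a number $h\in[\frac1{2N},\frac1N]$ such that
\begin{itemize}
\item[(a)] $\dist(h^{-1}s_j\cdot Oe_1-c_j,\ \Z)<\eta$ for $1\le j\le k$;
\item[(b)] $\sum_{l\in hO\Z^n}\chi_{K_r}(x+l)\le h^{-n}(|K_r|+C_Kr)$ for all $x$.
\end{itemize}
\end{lemma}

\begin{proof}
Choose $O$ at random according to Haar measure, and $t=1/h$ independently and uniformly in $[N,2N]$. For almost every $O$ the numbers $s_j\cdot Oe_1$ are linearly independent over $\mathbb Q$. By the Kronecker--Weyl theorem, the probability of (a) tends to $(2\eta)^k>0$ as $N\to\infty$. It remains to show that the probability of (b) tends to $1$.

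The function $w=\chi_{A_r}*\varphi_r$ majorizes $\chi_{K_r}$. By Poisson's formula the sum in (b) is at most $h^{-n}(|A_r|+Y)$, where
\[
Y=\sum_{l\in\Z^n\setminus\{0\}}|\hat w(tOl)|.
\]
The random point $tOl$ has a density bounded by $C|\xi|^{-n}$, which vanishes for $|\xi|<N|l|$. There are at most $C(|\xi|/N)^n$ points $l\ne0$ with $N|l|\le|\xi|$. Hence
\[
\mathbb EY\le CN^{-n}\int_{|\xi|\ge N}|\hat w|\le CN^{-n}\|\varphi_r\|_2\Bigl(\int_{|\xi|\ge N}|\hat\chi_{A_r}|^2\Bigr)^{1/2}.
\]
The last integral tends to $0$, because $\chi_{A_r}\to\chi_K$ in $L^2$. Also $\|\varphi_r\|_2=C(N/\kappa)^{n/2}$. So $\mathbb EY=o(N^{-n/2})$, which is $o(r)$ since $n\ge2$. Thus $Y\le r$ with probability tending to $1$, and $|A_r|\le|K_r|+O(r)$ by Lemma~\ref{trim}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
We have to find sets $K'\in\RB$ with $d(K,K')$ close to $\delta(K)$. Fix $0<\e<\frac14$.

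\smallskip
\emph{Step 1: a finite set of translations.} By Lemma~\ref{defect} there is $\rho$ with $\|\rho*D\chi_K\|<\delta(K)+\e$. Its support lies in a group $\Z s_1+\dots+\Z s_k$, where $k\ge1$ and the $s_j$ are linearly independent over $\mathbb Q$. Let
\[
\Phi=\Bigl\{\sum_j n_js_j:\ n_j\in\Z,\ 0\le n_j<q\Bigr\},\qquad J=\#\Phi=q^k,
\]
and let $\rho_q$ be the uniform probability on $-\Phi$. Since $\|\rho_q*\rho-\rho_q\|\to0$ as $q\to\infty$, we can fix $q$ with
\begin{equation}\label{folner}
\|\rho_q*D\chi_K\|<\delta(K)+2\e .
\end{equation}

\smallskip
\emph{Step 2: a Rokhlin tower.} Apply Lemma~\ref{lattice} with $c_j=q^{j-1}/J$, $\eta=\e/(kqJ)$ and $\kappa=\e/J$. Rotate the coordinates so that the lattice is $L=h\Z^n$, and write $\T_h=\R^n/L$. Modulo $h$, the first coordinates of the $J$ points of $\Phi$ are within $\e h/J$ of $0,h/J,\dots,(J-1)h/J$, in some order. Let
\[
B_0=[0,(1-2\e)h/J)\times[0,h)^{n-1}.
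\]
The boxes $B_0+g$, $g\in\Phi$, project onto disjoint slabs of $\T_h$. The $J$ gaps between these slabs are the projections of boxes $B_1,\dots,B_J$ of the form $I\times[0,h)^{n-1}$, with total volume $2\e h^n$. Put $\Phi_0=\Phi$, and $\Phi_i=\{0\}$ for $i\ge1$.

Let $M$ be the least multiple of $J$ that is at least $h^{-n}(|K_r|+C_Kr)$. For every $z\in\R^n$, Proposition~\ref{fill} applies to $K_r$ and the boxes $B_i+z$. It gives a set $K'=K_r\cup F\in\RB$, with $F$ at positive distance from $K$. By the coarea formula,
\[
\Per(F)\le P(z):=\sum_{i=0}^J\|D(v_i\chi_{B_i+z})\| .
\]

\smallskip
\emph{Step 3: the cost.} Let $v\ge0$ be $L$-periodic with variation $\|Dv\|_{\T_h}$ on the torus, and let $B$ be a box. Then
\begin{equation}\label{average}
\frac1{h^n}\int_{\T_h}\|D(v\chi_{B+z})\|\,dz\le\frac{|B|}{h^n}\|Dv\|_{\T_h}+\frac{\Per(B)}{h^n}\int_{\T_h}v .
\end{equation}
For smooth $v$ this is Fubini's theorem. The general case follows by mollifying, using lower semicontinuity of the variation and Fatou's lemma.

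Periodization does not increase the variation. Therefore
\[
\|Dv_0\|_{\T_h}\le J\|\rho_q*D\chi_{K_r}\|,\qquad\|Dv_i\|_{\T_h}\le\Per(K_r)\quad(i\ge1).
\]
By the choice of $M$,
\[
\sum_{i=0}^J\int_{\T_h}v_i=2J(Mh^n-|K_r|)\le2J(C_Kr+Jh^n).
\]
We also have $|B_0|\le h^n/J$, $\Per(B_i)\le2nh^{n-1}$ and $r/h\le2\e/J$. Summing \eqref{average} over $i$, we find $z$ with
\[
P(z)\le\|\rho_q*D\chi_{K_r}\|+2\e\Per(K_r)+8nC_K\e+4nJ^2h^{n-1}.
\]
Now let $N\to\infty$. Then $h\to0$ and $d(K,K_r)=\Per(K\setminus K_r)\to0$. By \eqref{folner}, for large $N$,
\[
d(K,K')\le d(K,K_r)+\Per(F)\le\delta(K)+\bigl(3+2\Per(K)+8nC_K\bigr)\e .
\]
Since $\e$ is arbitrary, the infimum is at most $\delta(K)$. For a Lipschitz domain $K_r=K$, which gives the last assertion.
\end{proof}

\section{Examples}\label{ex}

\subsection{Convex bodies}
Let $K$ be a convex body. For a unit vector $u$, let $A(u)$ be the area of the face of $K$ with outer normal $u$. Then
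\begin{equation}\label{convex}
\delta(K)=\Per(K)-\sum_{|u|=1}\min\{A(u),A(-u)\}.
\end{equation}
Indeed, suppose $\nu(x)=u$ and $\nu(x+s)=-u$. Then $K$ and $K-s$ lie on the two sides of the tangent hyperplane at $x$. So any two opposite sets lie in two parallel faces. On the other hand, two sets of positive area in parallel hyperplanes overlap in positive area after a suitable translation. Hence a maximal matching exhausts the smaller of any two parallel faces, and \eqref{convex} follows from Lemma~\ref{defect}.

For a ball or a simplex we get $\delta(K)=\Per(K)$. This recovers the theorems of \cite{OC,Wan} for these sets, and shows that they are very stable: no set at distance less than $\Per(K)$ from $K$ has a Riesz basis of exponentials. By Theorem~\ref{main} the constant is sharp.

The regular octahedron has $\delta=0$, but it is not in $\RB$ because its facets are not centrally symmetric \cite{CZ}. So the infimum in Theorem~\ref{main} need not be attained, and the converse of Theorem~\ref{nec} is false. The octahedron does acquire a Riesz basis after adding a set of arbitrarily small perimeter.

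\subsection{Sets that are not convex}
The surface area measure of $K$ is the image of $\Hn|_{\partial^*K}$ under $\nu$. Two opposite sets contribute an even measure to it. Hence every $K\in\RB$ of finite perimeter has an even surface area measure. For convex bodies this is central symmetry, by Minkowski's theorem.

Theorem~\ref{nec} also counts multiplicities. Let $K$ consist of a square with two round holes of radius one, together with one disc of radius one away from the square. Every point of $\partial^*K$ has a neighbourhood in $\partial^*K$ that is opposite to another part of the boundary. Yet $\delta(K)=2\pi$, so $K\notin\RB$.

\section{Planar domains}

\begin{proof}[Proof of Theorem~\ref{plane}]
Assume (a). Each rectangle has defect zero, so $\|D\chi_F\|_*=0$. By Theorem~\ref{nec}, also $\|D\chi_K+D\chi_F\|_*=0$. This gives (b).

\smallskip
Assume (b). Subdivide the arcs so that each is either a segment or a curved arc, with nonzero curvature in its interior and turning by less than $\pi$. Subdivide again so that the open intervals of tangent directions, modulo $\pi$, of any two curved arcs are equal or disjoint. Parametrize the curved arcs by their tangent direction. These parametrizations are analytic.

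Suppose a curved arc meets a translate of another arc in a set of positive length. The tangents agree almost everywhere on that set. So the second arc is curved, has the same interval of directions, and the difference of the two parametrizations is constant on a set of positive measure. By analyticity the two arcs are translates of each other.

Up to null sets, then, a matching pairs curved arcs only with their translates, and segments only with parallel segments. Since $\delta(K)=0$, each translation class of curved arcs contains as many arcs with $K$ on one side as with $K$ on the other. Likewise, for each $u$, the segments with normal $u$ have the same total length as those with normal $-u$. After cutting the segments into suitable pieces we get (c).

\smallskip
Assume (c), and let $V$ be the set of endpoints of the arcs. Declare $y$ and $y+s$ equivalent when $y$ is an endpoint of an arc $\Gamma$ that is paired with $\Gamma+s$. This generates an equivalence relation on $V$. Let $B$ be an open square centred at $0$. Take it so small that the closed squares $y+\overline B$, $y\in V$, are disjoint, and each meets only arcs that end at its centre. For an equivalence class $\Phi$, the gradient of $\sum_{y\in\Phi}\chi_K(\cdot+y)$ vanishes in $B$, since the arcs cancel in pairs. So this function is constant on $B$.

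The sets $\Gamma^*=\Gamma\setminus(V+B)$ are compact and disjoint, and $(\Gamma+s)^*=\Gamma^*+s$ for each pair. For each pair choose a finite union $U_\Gamma$ of small open squares centred on $\Gamma^*$ and covering it. If the squares are small enough, all the sets $U_\Gamma$ and $U_\Gamma+s$ are disjoint. Moreover each of them meets only its own arc, and only those squares $y+\overline B$ for which $y$ is an endpoint of that arc. Put $B_\Gamma=U_\Gamma\setminus(V+B)$, so that $B_\Gamma+s=(U_\Gamma+s)\setminus(V+B)$. The gradient of $\chi_K+\chi_K(\cdot+s)$ vanishes in $U_\Gamma$, so this function is constant on each of the small squares.

All the squares above are taken with sides parallel to the axes. Let $\Omega$ be one more such square, containing $K$ and all these sets. Let $B'$ be what remains of $\Omega$ after removing $V+B$ and all the sets $B_\Gamma$ and $B_\Gamma+s$. Up to a null set, $B'$ is a finite union of open rectangles that do not meet $\partial K$.

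Apply Proposition~\ref{fill} with the lattice that has $\Omega$ as a fundamental domain. As the pairs $(B_i,\Phi_i)$ take $(B,\Phi)$ for each class, $(B_\Gamma,\{0,s\})$ for each pair of arcs, and $(B',\{0\})$. Let $M$ be a common multiple of the $\#\Phi_i$. Since $m=\chi_K$ on $\Omega$, each $B_i$ is a finite union of rectangles on which $v_i$ is constant. Hence every $F_{i,k}$ is a finite union of rectangles, and (a) follows.
\end{proof}

\end{document}
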